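\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{A reversible one--dimensional cellular automaton with an irrational eigenvalue.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a reversible cellular automaton on a one--dimensional full shift
which, for the uniform measure, has an irrational rotation as a factor. This
settles the question whether a surjective cellular automaton of the line can
have an irrational eigenvalue. The automaton has walls of every strength.
Between walls it is periodic, and rare travelling machines correct the
frequencies of the periodic pieces.
\end{abstract}

\section{Introduction.}

A surjective cellular automaton preserves the uniform measure \cite{He}, so it
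has a spectrum. Rational eigenvalues are easy to produce. An irrational
eigenvalue cannot have a continuous eigenfunction, since eventually periodic
points are dense. The measurable question goes back to Pivato's survey
\cite{Pi}.

The results we know of point to a negative answer. Chemlal \cite{Ch} shows that
an ergodic automaton has no irrational eigenvalue. Ait Sadi and Chemlal
\cite{AC} exclude such eigenvalues under equicontinuity assumptions. The
preprint \cite{X} concludes that no surjective one--dimensional automaton has
one. Our theorem shows that this last conclusion is false. Write
$\ee(\theta)=e^{2\pi i\theta}$.

\begin{thm}\label{main}
There are a finite alphabet $A$, a reversible cellular automaton $F$ on
$A^\ZZ$, an irrational number $\alpha$ and a measurable function $g$ of
modulus $1$ such that $g\circ F=\ee(\alpha)g$ almost everywhere for the uniform
measure.
\end{thm}

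Between two blocking words \cite{Ku} the evolution is that of a finite system,
so time averages can be computed there; this is how Blanchard and Tisseur
\cite{BT} obtain Ces\`aro limits. We define approximate eigenfunctions by such
averages, between walls that resist only machines of bounded size. At each
stage, larger machines travel through these walls and shift the phase of every
piece they visit by a small angle. This changes the frequency slightly, and we
pass to the limit as in the method of Anosov and Katok \cite{AK}.

There are two difficulties. Every pattern occurs with positive density and
nothing can be erased, so malformed machines have to be confined and crossed.
Also, a machine meets pieces longer than itself before it reaches the next
machine of its kind, so it has to grow before it leaves.

Hierarchies of machines that know their own rule come from \cite{Ga,DRS}, and
the arrow encoding of Turing machines is used in \cite{KO}.

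Section 2 contains definitions and the quoted results. In Section 3 we build a
programmable automaton, study its walls, program the machines and prove the
theorem. We end with some questions.

\section{Definitions and background.}

\subsection{Cellular automata, measures, blocks.}

A cellular automaton is a continuous self--map of $A^\ZZ$ commuting with the
shift $\sigma$. It is reversible if it is bijective. The uniform Bernoulli
measure is denoted by $\mu$. Logarithms are in base $2$.

We take $A=\Gamma\times\{\to,\leftarrow\}$ and put $N=|A|$. Cut a configuration
in the middle of each occurrence of $\leftarrow\to$. Almost surely this divides
it into finite \emph{blocks}, with arrows $\to^i\leftarrow^j$, $i,j\ge1$. The
two sites carrying $\to\leftarrow$ form the \emph{head} of the block, and hold
one of $|\Gamma|^2$ states. The other letters form the \emph{tape}. The head
moves by changing places with a tape letter.

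Under $\mu$ the blocks form a stationary renewal process in which a block $w$
has probability $N^{-|w|}$. Thus a block has length $n$ with probability
$(n-1)2^{-n}$, and the mean length is $4$. A \emph{word} will always be a finite
concatenation of blocks.

\subsection{Reversible computation.}

Besides Kleene's recursion theorem we use two results.

\medskip\noindent
(T1) \cite{KKP} The map of $\{0,1,2\}^n$ that adds $1$ modulo $3$ to $x_1$ and
simultaneously applies the transposition $(0\ x_{i-1})$ to each $x_i$, $i>1$, is
a single cycle. We call it the odometer.

\medskip\noindent
(T2) \cite{LMT} A function computable in space $O(n)$ is computable by a
reversible Turing machine in space $O(n)$.

\medskip
Store the state of such a machine on two tracks, one moving left and one moving
right, joined at the ends of the tape. One step is then the restriction of a
product of boundedly many layers of permutations of adjacent letters.

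\section{Results.}

\subsection{A programmable automaton.}

A letter of $\Gamma$ has seven tracks: a \emph{payload} and a \emph{buffer} of
two bits each, a \emph{work} symbol, a \emph{clock} of $c$ ternary digits, a
\emph{timer} with $P=3^p$ values, some \emph{scratch} bits, and a \emph{colour}
in $\{0,\dots,K-1\}$. The constant $P$ will be taken large. \emph{Constants
hidden in $O(\cdot)$ never depend on $P$, or on the level $k$ introduced
below.}

A \emph{mark} is a pair of consecutive tape letters of colours $1,2$. The
\emph{own tape} of a head extends on each side to the nearest mark or to the end
of the block. Its length is denoted by $n$. What remains of the block on either
side is \emph{cargo}.

The head repeats a \emph{round}, which is a fixed list of \emph{passes} of
alternating directions. A pass visits the $n+1$ positions on the own tape, one
per step. At the inner positions it applies a fixed colour--preserving
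permutation to the two adjacent letters and a \emph{register}. At the last
position it may permute the register and a bounded neighbourhood. The state of
the head consists of the name of the pass and the register. The register holds a
six--bit \emph{label}, a six--bit buffer, a \emph{phase} in $\ZZ/4$, two bits
$\epsilon,r$, and an inert field. The two buffers and the work track form the
\emph{workspace}.

A head just left of a mark spends one extra step between the two letters of the
mark. This accounts for all head positions, so one step $S$ permutes the blocks
of each length.

The next lemma is the borrowed--bit technique of \cite{Ba}.

\begin{lem}\label{cond}
Let $f$ be a Boolean combination of conditions on the register and of conditions
saying that a track vanishes on the own tape. Suppose $f$ involves neither $r$
nor the scratch. Then a fixed list of passes adds $f$ to any register bit not
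involved in $f$. If passes perform an involution $G$ that preserves $f$ and does
not involve $r$, then passes also perform $G^f$.
\end{lem}

\begin{proof}
Modulo $2$, $f$ is a sum of terms $p_0p_1\cdots p_n$, where $p_0$ depends on the
register and $p_i$ on the $i$th letter. Let $s_i$ be a scratch bit of that
letter, and let $B$ add $p_is_{i-1}$ to $s_i$ for $i=2,\dots,n$ in turn. Perform
the following twice: apply $B$, add $s_n$ to the target, apply $B^{-1}$, add
$p_0p_1$ to $s_1$. This adds the term and restores the scratch. (The case $n=0$
is handled at the last position.) For $G^f$, perform twice: apply $G^r$, add $f$
to $r$.
\end{proof}

The round begins with a list of \emph{gates}, numbered in order by labels.
Unused labels do nothing.

\begin{itemize}
\item There are six \emph{openings}: left or right, and plain, quiet or
reserved. Each is followed by four \emph{calls}: left, right, left, right.
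\item Next come a reserved left call and a reserved right call.
\item The \emph{timer gate} applies the odometer to the timer track.
\item The \emph{delay gate} wastes one step.
\item The right \emph{shift gate} is the following involution at the right end
of the own tape:
$$0^{b}\,\mathsf m\,\gamma\ \longleftrightarrow\ [\gamma]\,\mathsf m,
\qquad 0^{b}\,\mathsf m\,|\ \longleftrightarrow\ [\mathsf m]\,| .$$
Here $\mathsf m$ is a mark, $\gamma$ is a letter, $|$ is the end of the block
and $b$ is a constant. The codes $[\gamma]$ and $[\mathsf m]$ have lengths $b+1$
and $b+2$, use only the payload, and end with a nonzero letter. The left shift
gate is symmetric.
\end{itemize}

A shift gate is executed, by Lemma \ref{cond}, when the label is its number and
the clock, phase, workspace and $\epsilon$ all vanish. Any other gate $j$ is a
pass, which counts as executed when $\epsilon=1$. Before and after this pass we
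add to $\epsilon$ the value of the condition
$$\mbox{clock and phase vanish, and (label $=j$ or workspace $\ne0$).}$$
To obtain the delay, interleave a pass that does nothing with a fixed rightward
pass outside the gates. Its step at the right end with $\epsilon=1$ is placed at
the end of the delay gate instead.

A state is \emph{left--open} if it executes a left opening, and
\emph{right--open} similarly. We arrange that there are $3K^2/2$ passes and
$\frac23(|\Gamma|/K)^2$ register values. For this take $K$ large and even,
interleave idle passes, and enlarge the scratch and the inert field. There are
then $|\Gamma|^2$ states, and as many left--open states as marks. Fix bijections
of the marks with the left--open states and with the right--open states.

Define an involution $X$ as follows. Let a head execute a right call at the right
end of its own tape. If its block ends there and the next block begins with a
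left--open head, that head \emph{falls asleep}: it is replaced by its mark, and
its block becomes cargo. If instead a mark follows, the mark \emph{wakes}, which
is the opposite operation. Left calls are symmetric. Calling heads are not open,
so these operations do not conflict. Put
$$F=S\circ X.$$
Both factors and their inverses are local, so $F$ is a reversible cellular
automaton. A sleeping head is merely paused.

A \emph{situation} consists of the payload of the own tape, the label, and four
read--only bits. These say whether there is left cargo, whether there is right
cargo, whether the timer vanishes, and whether the head is \emph{clean}. Clean
means that the scratch, the colours, $r$ and the inert field vanish.

\begin{pro}\label{prog}
Let $\Pi$ be a permutation of situations preserving $n$ and the read--only bits.
Suppose $\Pi$ and $\Pi^{-1}$ are computable in space $O(n)$ for large $n$. One
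can complete the round, with $c=O(1)$ and $N/P=O(1)$, so that the following
holds.

The evolution of a head splits into \emph{laps} of $4\cdot3^{cn}$ rounds. Call
the head \emph{regular} if $\epsilon$ and the workspace vanish at the start of a
lap. Regularity is invariant. In each lap a regular head executes the gate named
by its label and no other, and then applies $\Pi$ to its situation.
\end{pro}

\begin{proof}
Let $x$ denote payload and label, and $y$ the buffers. By (T2) there are passes
$\rho_\pm$ that perform one step of a reversible computation of
$\Pi^{\pm1}(x)$ on the work track and change nothing else. We use a universal
machine. Its initial state, program and bounded inputs are added at one end of
the work track before the step, and subtracted after it. Thus the zero track is
the initial configuration, and the work alphabet does not depend on $P$. Choose
$c$ so that the computation ends within $3^{cn}$ steps. Let the machine then run
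a long counter while keeping its output.

After the gates, the round applies $\rho_+,\rho_+^{-1},\rho_-,\rho_-^{-1}$ in
phases $0,1,2,3$ respectively. It then applies the odometer to the clock. If the
clock is now zero, it adds the output to $y$ in phases $0$ and $2$, swaps $x$ and
$y$ in phase $1$, and advances the phase. This last operation is a product of
involutions, so Lemma \ref{cond} applies.

As in \cite{Be}, a lap started with empty workspace sends $(x,0)$ to
$(\Pi x,0)$. By bijectivity a nonzero workspace stays nonzero when $\epsilon=0$.
For the finitely many small $n$ the head sees its whole own tape, and applies
$\Pi$ directly at the end of the lap.
\end{proof}

The automaton is reversible whatever the program does. By the recursion theorem
the program may use the local rule of $F$.

We shall define $\Pi$ on a set of \emph{reserved} situations, with long tapes.
This set will be invariant under $\Pi$ and under the gates named by its labels.
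The only openings and calls it uses are the reserved ones. On the other
situations $\Pi$ is defined as follows.

\begin{itemize}
\item With no cargo, it swaps the labels of the two quiet openings. These
situations are \emph{quiet}.
\item It fixes the situations whose label names a shift gate that would shorten
the own tape.
\item It advances the label of any other situation cyclically, skipping the
reserved situations and those of the two preceding kinds.
\end{itemize}

So outside the reserved set, a shift gate that lengthens the own tape is undone
in the next lap.

A head with its own tape is a \emph{body}. A block is a sequence of bodies, one
of which is awake; the others are found by waking the cargoes recursively.
Letters temporarily moved by a shift gate are counted where they came from. A
regular body is \emph{quiet}, or is a \emph{robot}, if its situations are quiet,
or reserved. Inspection of the gates gives:

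\medskip\noindent
(B) A body that is not a robot keeps its length, and opens on both sides within
$O(1)$ laps. A quiet body never calls. Any other such body calls on both sides
within $O(1)$ laps, and does so between any two of its openings.

\medskip
Indeed an irregular head never executes a shift gate. In each round it executes
either none of the other gates, or all with at most one exception. It executes
all of them at least once per lap.

\subsection{Robots.}

Fix a large $a_0$, and let $a_{k+1}$ be a tower of $a_k$ twos. Each robot will
have a \emph{level} $k\ge1$, and length between $a_k/2$ and $2a_k^4$. A word is
\emph{$k$--tame} if none of its bodies is a robot of level greater than $k$.

In the construction of level $k+1$, the notation $o(\cdot)$ refers to
$a_{k+1}\to\infty$, with $P$ and the lower levels fixed. All constants of these
levels, and all thresholds we need, are bounded by a tower of fixed height over
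$a_k$. Thus our choice of $a_{k+1}$ works for every $k$ once $a_0$ is large.

A \emph{species} of level $k+1$ has a size $\ell$, a range $H'$ and a cyclic
program. Put $L=\lfloor\ell/\log^4\ell\rfloor$. A \emph{morsel} is a $k$--tame
block of length at most $2L$ whose head is at the end facing the robot, and open
towards it. The state of a robot consists of an instruction number, a memory of
at most $3\ell/2$ bits, a left and a right \emph{mouth}, and two integers
$$n\in[\ell-3L,\ell+5L],\qquad s\in[-H'-2L,H'].$$
Here $n$ is the length of its tape. Each mouth is empty or holds a morsel. There
are three kinds of instructions.

\begin{enumerate}
\item Permute the contents of the memory and mouths.
\item Open on one side.
\item \emph{Exchange} on one side. If the mouth is empty and the adjacent block
is a morsel, \emph{absorb} it: add its sites to the tape and write its content
in the mouth. If the mouth is full, \emph{emit} its content, which is the
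opposite operation.
\end{enumerate}

Movements of the left end of the robot are added to $s$. Let $v$ be the content
of the mouth in use. An exchange is performed only if a designated memory bit is
set, if $|n-|v|-\ell|\le3L$, and, on the left, if $|s+|v||\le H'$. The exchange
preserves these conditions, so it is an involution. The position of the left end
minus $s$ is constant. We call it the \emph{home}.

\begin{lem}\label{robot}
Suppose the instructions are computable and invertible in space $O(\ell)$.
Attach an integer $d$, also computable in this space, to each instruction, and
fix an integer $\Theta_0$. Suppose $H'$, $\Theta_0$, the numbers $|d|$ and the
length of the program are at most $2^{o(\ell)}$.

Then the species is realized by reserved situations. Successive instructions
take effect $\Theta+d$ steps apart, where $\Theta$ is a multiple of $\Theta_0$
and $2N^{2L}\le\Theta\le2^{O(\ell)}$. There are only two exceptions to this
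timing. The robot may be put to sleep when it opens. Or it may put to sleep a
block that is not a morsel, which it then wakes unchanged after a bounded time.
\end{lem}

\begin{proof}
Write the species and the state in the payload of a clean head with zero timer,
leaving zeros at both ends. Permutations are performed by $\Pi$, and openings by
the reserved gates, with no cargo.

An exchange uses the reserved call. If there is cargo after the call, the robot
pulls it into its payload with the shift gate. It stops when it has taken the
mark or $2L$ letters. If it has obtained a morsel, it puts the morsel in its
mouth. Otherwise it retraces this path and executes the same call, which wakes
the cargo. To emit, it follows the same path backwards from the full mouth.

A move and its reverse use the same two situations at the gate. Hence the set of
situations used is invariant under the gates, and each has exactly one successor
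and one predecessor. Tameness of a short block is decided in space $o(\ell)$ by
simulation.

For given $n$ and cargo, a lap of a clean regular head lasts $3^{cn}u$ steps,
where $u=O(n)$ is an integer. The gates add an error $O(n)$. Only $O(L)$ lengths
occur. So the least common multiple of the numbers $3^{cn}u$ exceeds each of them
by a factor $2^{O(L\log\ell)}=2^{o(\ell)}$.

Follow each lap above by idle laps, counted in the payload, to fill a fixed large
multiple of this common multiple. Pad all paths before a gate, and all paths
after it, to the same number of these units. Finally use the delay gate in some
idle laps to correct the errors, to make $\Theta$ divisible by $\Theta_0$, and to
add $d$. All the counters have $o(\ell)$ bits.
\end{proof}

We may also \emph{splice} two states of the same level, with the same $n$ and
with $s=0$, by swapping their successors. Our programs will satisfy:

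\medskip\noindent
(R) From any state, a robot opens on both sides within a number of its own steps
that is bounded in terms of its level.

\medskip
We often specify a permutation only on the memory states of interest, where it
is injective. It is extended by matching the remaining states in lexicographic
order, which takes space $O(\ell)$.

\subsection{Walls and waiting times.}

Let $U$ be the action of $F$ on a word with nothing on either side. It permutes
the words of each length. In particular a power of $U$ can be computed from the
exponent modulo the period of the word.

Let $M_0=1$, and let $M_k$ be the largest value of $2L$ in levels at most $k$. A
\emph{$k$--post} is a quiet body longer than $M_k$. A \emph{$k$--cut} is the
boundary between two adjacent $k$--posts. The $k$--cuts divide a word or a
configuration into \emph{$k$--cells}.

Robots of level at most $k$ neither absorb nor emit $k$--posts, and posts do not
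call. Hence $U$ preserves $k$--tameness. In a $k$--tame word the $k$--posts stay
in place, and each $k$--cell evolves under $U$ by itself.

\begin{lem}\label{wait}
There are constants $C_k$ with the following property. Let $w$ be a nonempty
$k$--tame word of length at most $m$, whose bodies have length at most $\lambda$.
Then among any $W=C_km2^{O(\lambda)}$ consecutive words $U^tw$, one begins with a
left--open head. The same holds on the right.
\end{lem}

\begin{proof}
Robots and emitted bodies have length bounded in terms of $k$. By (B), (R) and
Lemma \ref{robot}, there is $\tau=C'_k2^{O(\lambda)}$ such that within $\tau$ of
its own steps a body opens on both sides, and wakes or absorbs any given cargo.

Consider a sleeping body whose block has its awake body further right. Within
$\tau$ steps the awake body wakes or absorbs its left cargo, or is put to sleep
from the right. A woken body with left cargo is not a robot, since robots open
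without cargo. By (B) it wakes that cargo before it opens again. So the awake
position first moves right and then only moves left. Our body is therefore woken
or absorbed within $2m\tau$ steps.

It follows that within $O(m\tau^2)$ steps the leftmost body opens on the left, is
absorbed, or emits to the left. After an absorption the leftmost body is a robot
of higher level, so this happens at most $k$ times in a row.

Suppose it emits $v$ to the left. Then it neither opens nor calls for at least
$N^{|v|}$ steps, so $v$ runs through its whole $U$--orbit. By induction on the
length, some word of this orbit begins with a left--open head. This takes at most
$N^{M_k}$ steps.
\end{proof}

The next proof uses two--point sampling \cite{CG}.

\begin{lem}\label{hit}
Suppose also $m,C_k,N\le2^\lambda$, and let $t_1,t_2,\dots$ be integers. There
are $R=2^{O(\lambda)}$ offsets $o_i\in[0,2W)$, described by $O(m\lambda\log N)$
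bits, with this property. For every such $w$, either sign and either side, some
$U^{\pm(t_i+o_i)}w$ has an outward--open head at that end.
\end{lem}

\begin{proof}
Take a prime $Q\in[W,2W]$. On a group of $Q$ consecutive indices put
$o_i=u+iv\bmod Q$, with $u,v$ independent and uniform. The $Q$ events are
pairwise independent, and each has probability at least $1/Q$. By the second
moment inequality, one of them occurs with probability at least $1/2$. Now use
$O(m\log N)$ independent groups and a union bound.
\end{proof}

A robot finds the first such description by exhaustive search.

\subsection{Moving through cells.}

We now construct level $k+1$. In Sections 3.4 and 3.5, posts, cuts, cells and
tameness refer to level $k$. Assume given a fraction $\alpha_k$ with reduced
denominator $q=q_k$, and choose $j$ with $j\alpha_k\equiv1/q\pmod 1$. Put
$$a=a_{k+1},\qquad h=\lfloor\sqrt{\log a}\rfloor,\qquad
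\Theta_0=q\,(N^{4h})!\,.$$
Then $\log\Theta_0=a^{o(1)}$, and $U^{\Theta}$ is the identity on words of length
at most $4h$.

A \emph{routine} is a list of permutations and exchanges. On the robot and its
tame surroundings it acts as a product of these bijections and of the maps
$U^{\Theta+d}$. Its \emph{reverse} consists of the inverse instructions in the
opposite order, with the same waits. The reverse inverts what the routine would
do if the surroundings evolved by $U^{-1}$. If we also change each $d$ to $-d$,
the reverse \emph{undoes} the routine exactly, provided the words touched have
length at most $4h$.

A \emph{bite} uses a register $\iota$, initially $0$, and an empty mouth. It
makes $R$ attempts, at times $t_i+o_i$ as in Lemma \ref{hit}, where the $t_i$ are
equally spaced multiples of $\Theta$. In attempt $i$ the robot exchanges if
$\iota=0$. Then, if its mouth is full, it swaps the values $0$ and $i$ of
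$\iota$. The total duration is a multiple of $\Theta$. On a word as in Lemma
\ref{hit}, with $m\le2L$, a bite absorbs exactly one block $v$. We call
$(v,\iota)$ its \emph{entry}. A \emph{spit} is the reverse of a bite.

Fix an integer $D$, and count positions from the right end of the robot. Suppose
a tame word lies to its right, with cells of length at most $m\le 2L$ and bodies
of length at most $\lambda$. Suppose one of the following holds.

\begin{itemize}
\item[(i)] The first cut at or after $D+h$ is at most $D+2h$, and the cell after
it has length at most $2h$.
\item[(ii)] The word ends before $D$, against a block that neither opens nor
calls.
\end{itemize}

Let $Z$ be the word up to that cut, or up to that end.

\begin{lem}\label{trip}
There are routines with the following effects. Their durations are multiples of
$\Theta$ and do not depend on $Z$. Their net effect beyond $Z$ is that of free
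evolution.
\begin{enumerate}
\item In case (i) with $D=L$, \textsc{Load} absorbs $Z$ and leaves in memory its
state at the start of the routine. \textsc{Unload} removes a word of the same
kind from memory, and leaves it outside in that state at the end of the routine.
\item Suppose $Z$ begins with a post, a post adjoins the robot on the left,
$4m\le L$, and the range of the robot is sufficient. Then \textsc{Trip} returns
the robot to its initial position and memory. It leaves each cell $z$ of $Z$ in
place, in a state $U^tz$ with $t\equiv j\pmod q$.
\end{enumerate}
The space needed is $O(L\lambda\log N)$ in 1, and
$O((m\lambda+L)\log N+\log D)$ in 2, apart from $o(\ell)$ for the waits.
\end{lem}

\begin{proof}
The memory holds a queue of entries, the number $y$ of sites emitted so far, and
a flag $\varphi$. Initially the queue is empty and $y=\varphi=0$. The entries
occupy consecutive intervals starting at $y$. Call the end of the last one the
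\emph{front}; it is $y$ if the queue is empty. A cut is \emph{visible} between two
entries if the first ends with a post and the second begins with one. Posts do
not move, so the visible cuts are exactly the cuts.

For $x=0,1,\dots,D+2h+2m$ perform the following steps. Each has a fixed duration,
a multiple of $\Theta$, whether or not its condition holds.

\begin{enumerate}
\item[(a)] If $\varphi=0$ and the front is $x$, bite on the right. Append the
entry, or set $\varphi=1$ if nothing was absorbed.
\item[(b)] If $x\ge D+h$ and a cut is visible at $x$, undo that bite and set
$\varphi=2$.
\item[(c)] If a cut is visible at $x$, or if $\varphi\ne0$ and the front is $x$,
recode the cell ending at $x$, as explained below.
\item[(d)] If the first entry ends at $x-2m$, spit it on the left and update $y$.
\end{enumerate}

In (b) the bite touched a cell of length at most $2h$, so it is undone exactly.
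Thus (a) and (b) absorb precisely $Z$.

Let $z$ be the state of a cell when its first bite begins. Its list of entries
$I(z)$ depends only on $z$. The map $I$ is injective, because all operations are
bijective and nothing of the cell remains. Similarly, bite a cell $z'$ from its
right end, with $U^{-1}$ in place of $U$ and with the timing of (d) read
backwards. This gives an injective list $O(z')$. Spitting $O(z')$ produces $z'$
at the end of the last spit.

Recoding replaces $I(z)$ by $O(U^jz)$. Both lists are computed by simulation. The
beginning of the cell can be located before and after recoding: it is position
$0$, or a cut that is still visible because of the lag $2m$. This lag also
ensures that entries are recoded before they are spat. A partly emitted cell lies
between a cut and the robot, so it evolves under $U$.

Each conditional step uses an enabling bit, which must be cleared afterwards.
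This is possible because the memory shows whether the step took place:

\begin{itemize}
\item after (a), the last entry starts at $x$, or $\varphi=1$ and the front is
$x$;
\item after (b), $\varphi=2$ and the front is $x$;
\item after (c), its own condition still holds;
\item after (d), $y=x-2m>0$.
\end{itemize}

At the end the robot stands to the right of all the cells of $Z$. Its memory
holds only $|Z|$ and $\varphi$. Now design the same routine for $U^{-1}$, with
$j=0$. It maps the product of the $U$--orbits of the cells bijectively to itself,
and has the same final memory. Its reverse therefore brings the robot back and
clears the memory. The two routines together form \textsc{Trip}. Each cell is
advanced by $j$ once, and otherwise evolves or is held for multiples of $\Theta$.

\textsc{Load} uses only (a) and (b), and then replaces the queue by the initial
state of $Z$, which determines it and is determined by it. \textsc{Unload} is the
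reverse of \textsc{Load} designed for $U^{-1}$.
\end{proof}

\subsection{Growth.}

Put $\ell_0=a$ and $\ell_{i+1}=\ell_i+L_i$, where
$L_i=\lfloor\ell_i/\log^4\ell_i\rfloor$. Let $J$ be the first index with
$\ell_J\ge a^4$, so $J=O(\log^5a)$. Level $k+1$ has one species of each size
$\ell_0,\dots,\ell_J$. Let $\rho_i$ be the duration of one cycle of program $i$.
A \emph{guard} is a fixed post of length $M_k+1$.

For $i<J$ take $H'=D=L_i$, $m=2L_i$ and $\lambda=\log^2a$. The \emph{digits} of a
loaded word are the $\Gamma$--components at the positions in $[h,L_i)$. We read
them as an integer modulo $D_i=|\Gamma|^{L_i-h}$. Program $i$ is:

\begin{enumerate}
\item \textsc{Load}.
\item Emit a guard on the left, open on both sides, and absorb the guard a
multiple of $\Theta$ steps after emitting it.
\item Apply $U^{-\Delta_i}$ to the word in memory, and add $1$ to its digits.
\item \textsc{Unload}.
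\end{enumerate}

Before the initial state of program $0$ with $n=a$, $s=0$ and empty memory, we
insert $P^a$ laps. Each executes the timer gate, and the robot goes on when the
timer is back at zero. A robot in these laps is an \emph{idle seed}. Let
$\Delta_0$ be their total duration, and put
$$\Delta_{i+1}=D_i(\Delta_i+\rho_i),\qquad T=T_{k+1}=\Delta_J+\rho_J.$$
These numbers are needed only modulo the period of a loaded word, so they cost
space $o(\ell_i)$.

A block is an idle seed with probability $\pi=\Delta_0N^{-a-2}$. Since
$N/P=O(1)$, we have $2^{-O(a)}\le\pi\le2^{-a/2}$. Put $H=\lceil8a_k/\pi\rceil$.
For species $J$ take
$$D=H,\qquad H'=2H,\qquad m=a^2,\qquad \lambda=2\log(1/\pi)=O(a).$$
Its program is step 2 above, with \textsc{Trip} inserted after the openings.

Finally we splice consecutive species. Consider a state of program $i$ between
steps 3 and 4, with $s=0$ and all digits zero. Splice it with the initial state
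of program $i+1$ whose memory lists the lengths, arrows and non--digit letters of
the words loaded so far. This list has at most $\ell_{i+1}+o(\ell_{i+1})$ bits.
Thus, when the digits overflow, the robot keeps the absorbed sites, runs program
$i+1$ once, and then resumes at step 4.

The hypotheses of Lemma \ref{robot} hold for all these species. Property (R)
holds too. Each program opens before it reaches its upward splice, and a sequence
of returns to lower programs has length at most $J$.

Let $w_*$ be a fixed word made of two awake posts. Call a word $z_i$
\emph{standard} if:

\begin{itemize}
\item its length is in $[L_i+h,L_i+2h]$, and its blocks have length at most
$\log^2a$;
\item it contains $w_*$, as two of its blocks, in $[0,h)$ and in $[L_i,L_i+h)$;
\item it ends with a post, and has no internal cut at or after $L_i+h$.
\end{itemize}

Standard words are tame, as their blocks are short. Changing the digits leaves
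the arrows unchanged. The copies of $w_*$ shield the blocks at both ends, so the
word stays standard.

Suppose a seed is followed by words $z_0,\dots,z_{J-1}$ in the orbits of standard
words, each followed by a post. Suppose there is a cut within $h$ of the seed on
the left, and one within $h$ after $z_{J-1}$. Suppose also that Lemma \ref{trip}
applies to the trip.

The guard and the piece on its left form a tame word of length at most $4h$. So
the guard is open again exactly when it is to be absorbed, and that piece is
restored to the state given by free evolution. When the robot opens, both its
neighbours are posts, so it is not put to sleep.

By induction on $i$, the time from the end of one run of program $i$ to the start
of the next is $\Delta_i$. Step 3 therefore cancels the free evolution of $z_i$,
and its digits increase by $1$ at each run. So the robot follows a schedule of
period $T$, with one trip per period. The number $T$ does not depend on the words.

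We have $\rho_i\le2^{O(\ell_i)}$ and $\Delta_i\ge P^{\ell_i-ih}$. Hence, for
large $P$, the proportion of time during which the robot is not idle is at most
\begin{equation}\label{busy}
\sum_{i\le J}\rho_i/\Delta_i\le P^{-a/2}.
\end{equation}

An idle instant $\theta\in\ZZ/T$ of this schedule determines the state of the
seed, the digits of each $z_i$, and the time $u_i$ since $z_i$ was unloaded. Say
that an idle seed \emph{has age $\theta$} if it is in this state and is followed
by words $U^{u_i}z_i$, $i<J$, each followed by a post, where the $z_i$ are
standard and have these digits.

\begin{lem}\label{age}
An idle seed followed by independent random blocks has an age with probability
$1-o(1)$. All idle instants are equally likely as its age.
\end{lem}

\begin{proof}
Delimit words $z'_i$ successively, each ending at the first cut at or after its
position $L_i+h$. An interval of length $h$ misses $w_*$ with probability at most
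$e^{-\gamma_kh}$, for some $\gamma_k>0$. Also $Je^{-\gamma_kh}=o(1)$, and the first
$2a^4$ sites meet a block longer than $\log^2a$ with probability $o(1)$. So all
the $z'_i$ are standard with probability $1-o(1)$.

Condition on their lengths and on their tameness. They are then independent, and
each is uniform on a $U$--invariant set. Define $z_i=U^{-u_i}z'_i$ successively;
this makes sense because $u_i$ depends only on the seed and on the earlier
digits. The $z_i$ have the same joint law as the $z'_i$, which proves the first
assertion.

Changing the age while keeping the arrows and non--digit letters of the $z_i$ is
a length--preserving bijection of the words concerned. This proves the second.
\end{proof}

\subsection{The eigenfunction.}

\begin{pro}\label{kick}
Let $w$ and $z$ be the $(k+1)$--cell and the $k$--cell containing the origin. With
probability at least $1-1/a_k$, $w$ is $(k+1)$--tame, $z$ is $k$--tame, and there
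is $\theta\in[0,T)$ with the following property. For all $t\ge0$ outside a set of
density at most $1/a_k$, the $k$--cell of the origin in $U^tw$ is $U^{t'}z$, at
the same place, with
$$t'\equiv t+j\left\lfloor\frac{t+\theta}{T}\right\rfloor\pmod q .$$
\end{pro}

\begin{proof}
Consider the window of radius $e^{21a_k}H$ around the origin. In units of $H$, the
idle seeds converge to a Poisson process of intensity $2a_k$. We claim that, with
probability at least $1-O(e^{-a_k})-o(1)$, the following hold.

\begin{enumerate}
\item The origin has an idle seed within $H/2$ on its left. The seeds of the
window are at distance more than $a^5$ from each other and from the origin. On
each side, the inner half of the window contains an interval of length $10H$ with
no seed.
\item The blocks meeting the window have length at most $2\log(1/\pi)$. Each
subinterval of length $a^2/3$ contains $w_*$.
\item Each robot of level greater than $k$ in the window is an idle seed.
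\item Each seed has an age, and has the two nearby cuts required in Section 3.5.
The word after its $z_{J-1}$ satisfies (i), with no seed before position $H+5h$,
or satisfies (ii), with the next seed as the closing block.
\item In case (ii), no scheduled exchange of the trip with the last cell on the
robot's right, or towards the next seed, falls at a time when the schedule of that
seed is not idle.
\end{enumerate}

Item 1 follows from the Poisson limit. Item 2 follows from a union bound, because
the window has length $O(a_ke^{21a_k}/\pi)=2^{O(a)}$.

For item 3, the tape of a robot that is not idle has $2^{O(n)}$ possible contents
of length $n$, and $n\ge a-o(a)$. If it is asleep, boundedly many of its letters,
in terms of $k$, may have been moved by a neighbour. More can be moved only by
another such robot, which is then awake. So these robots have density at most
$2^{O(a)}N^{o(a)}P^{-a}$. This is $o(\pi)$ for large $P$. Higher levels require
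blocks excluded by item 2.

Item 4 follows from Lemma \ref{age} and its proof, since the expected number of
seeds in the window stays bounded.

For item 5, the last cell has length at most $h$. So there are at most $2(h+1)R$
such instants modulo $T$, and they are determined by the blocks to the left of the
next seed. The age of that seed is independent of these blocks. By Lemma
\ref{age} and (\ref{busy}), a conflict has probability at most
$$4(h+1)RP^{-a/2}=2^{O(a)}P^{-a/2}.$$
This is $o(1)$ for large $P$. All our conditions on $P$ involve only absolute
constants, so one value serves for every $k$. The claim is proved.

By item 2 the window lies in $w$. The length of $w$ has an exponential tail, with
constants depending on $a_{k+1}$, and a robot of level greater than $k+1$ needs a
block of length $a_{k+2}/2$. So $w$ is $(k+1)$--tame with probability $1-o(1)$.

Assume all this. Robots of level $k+1$ are neither absorbed nor emitted in $w$.
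Whatever they do, they stay within $3H$ of their homes. So they never reach a
$k$--cut near the middle of either empty interval of item 1, and the region between
these two cuts evolves by itself.

In this region all robots of level $k+1$ follow their schedules. Indeed, the only
piece touched by two of them is the last cell of a trip in case (ii). While the
guard of the next seed is out, no exchange with this piece takes place, by item 5.
What is present of the piece then forms, with the guard, an isolated word of
length at most $4h$. When the guard is absorbed, the piece is in the state given
by free evolution. Also, the final bite meets only an idle seed, and absorbs
nothing. Thus Lemma \ref{trip} and the analysis of Section 3.5 apply to each robot.

By item 1, $z$ is an inner cell of the trip of exactly one robot. It evolves
freely between trips, and each trip advances it by an extra $j$ modulo $q$. By
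(\ref{busy}) the trips occupy a set of times of density at most $P^{-a/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be a quiet body of length $2$, and let $q_0$ be its period under $U$. A lap
contains more than $100$ passes, so $q_0\ge100$. Put $\alpha_0=1/q_0$. Define
$g_0=\ee(t/q_0)$ if the $0$--cell of the origin is $U^tv$, and $g_0=0$ otherwise.
Then $\|g_0\|_1$ has a positive lower bound independent of $a_0$. Put
$$\alpha_{k+1}=\alpha_k+\frac1{q_kT_{k+1}} .$$
Its reduced denominator $q_{k+1}$ is a multiple of $T_{k+1}$. These are the
fractions used in Section 3.4, so $F$ is now completely defined.

Suppose $g_k$ is a function of the $k$--cell of the origin, with its position, and
$|g_k|\le1$. Suppose it vanishes unless this cell is $k$--tame, and satisfies
$g_k\circ U=\ee(\alpha_k)g_k$. If the $(k+1)$--cell $w$ of the origin is
$(k+1)$--tame, put
$$g_{k+1}(w)=\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}
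\ee(-t\alpha_{k+1})\,g_k(U^tw).$$
Otherwise put $g_{k+1}=0$. The limit exists because $w$ is periodic, and $g_{k+1}$
has the same properties at level $k+1$.

On the event of Proposition \ref{kick}, outside the exceptional times, the $t$th
term equals
$$\ee\left(\frac1{q_k}\Bigl(\Bigl\lfloor\frac{t+\theta}{T}\Bigr\rfloor
-\frac tT\Bigr)\right)g_k(z).$$
The difference in the inner bracket has modulus at most $1$. Hence
$$\|g_{k+1}-g_k\|_1\le\frac{7}{q_k}\|g_k\|_1+\frac4{a_k}.$$
So $g_k$ converges in $L^1$ to a function $g_\infty$. For large $a_0$,
$$\|g_\infty\|_1\ge\|g_0\|_1\prod_k\Bigl(1-\frac7{q_k}\Bigr)
-\sum_k\frac4{a_k}>0 .$$

With probability tending to $1$, the $k$--cell of the origin and its two neighbours
are $k$--tame. On this event $g_k\circ F=\ee(\alpha_k)g_k$. Since $F$ preserves
$\mu$, we get $g_\infty\circ F=\ee(\alpha)g_\infty$, where $\alpha=\lim\alpha_k$.

We have $0<\alpha-\alpha_k\le2/(q_kT_{k+1})$ and $T_k\to\infty$. If $\alpha$ were
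rational with denominator $b$, this difference would be at least $1/(bq_k)$. So
$\alpha$ is irrational.

Finally, the set $\{g_\infty\ne0\}$ is $F$--invariant and has positive measure. By
ergodicity of $\sigma$, for almost every $x$ there is a least $n\ge0$ with
$g_\infty(\sigma^nx)\ne0$. This $n$ is $F$--invariant, and we take
$g(x)=g_\infty(\sigma^nx)/|g_\infty(\sigma^nx)|$.
\end{proof}

\medskip

{\bf Questions}

Our $\alpha$ is a Liouville number produced by the construction. Can a quadratic
irrational be obtained in dimension one?

Is there an example on two symbols, or one whose neighbourhood is one--sided?

\end{document}
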